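\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\newcommand\EG{\mathcal{U}(M)}
\newcommand\inv{^{-1}}
\newcommand\act{\mathbin{\scriptstyle\bullet}}
\newcommand\under{\backslash}
\newcommand\red[2]{\langle #1,#2\rangle}
\newcommand\Supp{\operatorname{Supp}}

\title[The 3-Ore theorem by iterated fractions]{Multifractions in the 3-Ore case:\\ a proof by iterated fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dehornoy's theorem that, for a noetherian gcd-monoid~$M$ satisfying the $3$-Ore condition, the elements of the enveloping group~$\EG$ are uniquely represented by irreducible multifractions. The method is to form fractions whose numerators lie in an $M$-set. The $3$-Ore condition allows this construction to be repeated, with left and right exchanged at each step, and $\EG$ acts on the union of the resulting sets. No rewriting is used, and the convergence of multifraction reduction becomes a corollary. We also recover the solution of the word problem, without a homogeneity assumption, and the characterization of Artin-Tits monoids of type~FC.
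\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of an extension of Ore's theorem discovered by P.\,Dehornoy~\cite{Dit}. If any two elements of a gcd-monoid~$M$ have a common right multiple, the classical theorem~\cite{Ore} writes each element of the enveloping group~$\EG$ as a fraction~$a_1a_2\inv$, which is unique when taken in lowest terms. The extension allows longer alternating products, and it only requires the \emph{$3$-Ore condition}:
\begin{quote}
Whenever three elements of~$M$ have common right multiples two by two, all three have a common right multiple; and likewise for left multiples.
\end{quote}
The other terms in the statement are defined in Section~\ref{S:Gcd} and Subsection~\ref{SS:Word}.

\begin{thrmA}[Dehornoy]
Let $M$ be a noetherian gcd-monoid that satisfies the $3$-Ore condition.

{\rm(i)} The canonical morphism from~$M$ to~$\EG$ is injective. Each element of~$\EG$ can be written in exactly one way as $a_1a_2\inv a_3\cdots a_n^{\pm1}$, where $n\ge0$, the $a_i$ lie in~$M$, the last one (if any) is not~$1$, and the following holds for $1\le i<n$:
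\begin{itemize}
\item[$(\mathrm I_i)$] for $i=1$: no nontrivial element right divides both $a_1$ and~$a_2$;

\noindent for $i$ even: no nontrivial left divisor of~$a_{i+1}$ has a common right multiple with~$a_i$;

\noindent for $i\ge3$ odd: no nontrivial right divisor of~$a_{i+1}$ has a common left multiple with~$a_i$.
\end{itemize}

{\rm(ii)} If $M$ has only finitely many basic elements, then $\EG$ has a decidable word problem.
\end{thrmA}

In~\cite{Dit}, Item~(ii) carries the further assumption that $M$ has a length-preserving presentation or, more generally, is strongly noetherian. We shall not need it.

The original proof, which is the only one we know of, studies a rewrite system called reduction. One shows that reduction terminates, is compatible with a product of sequences and, once a rule for shortening sequences is added, generates the congruence defining~$\EG$. One then establishes local confluence by a case analysis on the positions of two rewriting steps, and applies Newman's lemma. The sequels \cite{Diu,Div} develop this approach beyond the $3$-Ore case.

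The proof below rests on one observation. To put a fraction~$x/a$ in lowest terms, the numerator need not belong to~$M$: it may lie in any right $M$-set~$X$ in which cancellation holds and gcds with elements of~$M$ exist. The fractions in lowest terms then form a \emph{left} $M$-set, and the $3$-Ore condition ensures that this set has the same two properties (Proposition~\ref{P:Main}). So we can start from $X=M$ and iterate. The $n$th set obtained consists of the sequences $(a_1,\dots,a_n)$ that satisfy the conditions~$(\mathrm I_i)$, and consecutive actions undo one another. This gives an action of~$\EG$ on such sequences, from which Theorem~A(i) is read off.

For completeness, we also include a short proof of the companion result of~\cite{Dit}.

\begin{thrmB}[Dehornoy]
For an Artin-Tits monoid, the $3$-Ore condition is equivalent to being of type~FC. In that case, both parts of Theorem~A apply.
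\end{thrmB}

Several ingredients have earlier sources. Proving a normal form theorem by letting the group act on the normal forms is van der Waerden's trick~\cite{vdW}. The alternating construction is similar in spirit to W\"arn's zigzag construction for homotopy pushouts~\cite{War} and to the sphere-by-sphere construction of universal covers in~\cite{CCHO}; flag conditions akin to the $3$-Ore condition also produce normal form paths in~\cite{HoH}. Lemmas~\ref{L:Lcm} and~\ref{L:Grid} are standard~\cite[Chap.~II]{Dir}. The maximality argument in Proposition~\ref{P:Main} is the one used in \cite[Sec.~6.2]{Dit}, after the main theorem, to construct maximal reductions. What we believe to be new is the class of $M$-sets considered, its stability under taking fractions, and the resulting proof. Everything is proved here, except for two classical facts about Artin-Tits monoids that serve only for Theorem~B.

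The note is arranged as follows. Section~\ref{S:Gcd} fixes the terminology. Fractions over an $M$-set are constructed in Section~\ref{S:Frac}, and the construction is iterated in Section~\ref{S:Iter}, which proves Theorem~A(i). In Section~\ref{S:Appli}, we deduce Theorem~A(ii) and the convergence of reduction. Section~\ref{S:AT} contains the proof of Theorem~B.

\section{Gcd-monoids}\label{S:Gcd}

We recall the language of multifractions (Subsection~\ref{SS:Multi}) and the one fact about divisibility that Theorem~A(i) requires (Subsection~\ref{SS:Div}).

\subsection{Multifractions}\label{SS:Multi}

We write $\iota\colon M\to\EG$ for the universal morphism from a monoid~$M$ to a group. Its image generates the group~$\EG$.

\begin{defi}
A \emph{multifraction} of \emph{depth}~$n$ is a sequence of $n$ elements of~$M$, written $a_1/\cdots/a_n$. Its \emph{value} in~$\EG$ is
\[
\iota(a_1/\cdots/a_n)=\iota(a_1)\,\iota(a_2)\inv\,\iota(a_3)\cdots\iota(a_n)^{\pm1}.
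\]
It is called \emph{irreducible} if $(\mathrm I_i)$ holds for $1\le i<n$. Final entries equal to~$1$ are allowed.
\end{defi}

\subsection{Divisibility}\label{SS:Div}

When $c=ab$ holds in~$M$, we call $a$ a \emph{left divisor} and $b$ a \emph{right divisor} of~$c$, and we call $c$ a \emph{right multiple} of~$a$ and a \emph{left multiple} of~$b$. We write $a\le c$ for left divisibility. If $M$ is cancellative and $1$ is its only invertible element, then $ab=1$ forces $a=b=1$, and both divisibility relations are partial orders. Greatest lower bounds and least upper bounds for~$\le$ are called \emph{left gcds} and \emph{right lcms}; the latter are written~$a\vee b$. Right gcds and left lcms are defined from right divisibility.

\begin{defi}
A monoid is a \emph{gcd-monoid} if it is cancellative, $1$ is its only invertible element, and all pairs have left and right gcds. It is \emph{noetherian} if, for each of the two divisibility orders, every nonempty subset has a minimal element.
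\end{defi}

These conditions, like the $3$-Ore condition, pass to the opposite monoid. So every statement below has a mirror image, in which left and right are exchanged.

\begin{lemm}\label{L:Lcm}
Assume that $ad=bc$ holds in a gcd-monoid. Then $a\vee b$ exists. If $c$ and~$d$ have no nontrivial common right divisor, then $a\vee b=ad$.
\end{lemm}

\begin{proof}
We begin with the second assertion. Let $m$ be any common right multiple of $a$ and~$b$, and let $e$ be the left gcd of $m$ and~$ad$. Both $a$ and~$b$ left divide~$e$, say $e=ad'=bc'$. Writing $ad=eu$ and cancelling, we get $d=d'u$ and $c=c'u$. Hence $u=1$, so $ad=e\le m$. The first assertion follows by cancelling the right gcd of $c$ and~$d$ in $ad=bc$.
\end{proof}

\section{Fractions over an $M$-set}\label{S:Frac}

In this section and the next two, $M$ is a noetherian gcd-monoid satisfying the $3$-Ore condition. We introduce the $M$-sets over which fractions have lowest terms (Subsection~\ref{SS:Sets}), and show that their fractions again form such a set (Subsection~\ref{SS:Stable}).

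\subsection{Gcd-sets}\label{SS:Sets}

Let $X$ be a set with a right action of~$M$. An element~$d$ of~$M$ \emph{divides} an element~$x$ of~$X$ if $x$ belongs to~$Xd$. For $a$ in~$M$, a \emph{common divisor} of $x$ and~$a$ is a right divisor of~$a$ that divides~$x$. The pair $(x,a)$ is \emph{coprime} if $1$ is the only common divisor.

\begin{defi}
We call $X$ a \emph{right gcd-set} if the following hold for all $x,y$ in~$X$ and $a$ in~$M$:
\begin{itemize}
\item[(G1)] $xa=ya$ implies $x=y$;
\item[(G2)] some common divisor of $x$ and~$a$, their \emph{gcd}, is a left multiple of all the others.
\end{itemize}
\emph{Left gcd-sets} are the mirror notion.
\end{defi}

For instance, $M$ acting on itself by right multiplication is a right gcd-set.

\begin{lemm}\label{L:Lowest}
If $X$ is a right gcd-set, then, for every pair $(x,a)$ in $X\times M$, there is a unique coprime pair $(x_0,a_0)$ satisfying $(x,a)=(x_0d,a_0d)$ for some~$d$.
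\end{lemm}

\begin{proof}
Let $g$ be the gcd of $x$ and~$a$. Suppose $(x,a)=(x_0d,a_0d)$, and write $g=ed$. By~(G1) and cancellation in~$M$, the element~$d$ determines $(x_0,a_0)$. For the same reason, $u$ is a common divisor of $x_0$ and~$a_0$ if and only if $ud$ is a common divisor of $x$ and~$a$, that is, if and only if $u$ right divides~$e$. So $(x_0,a_0)$ is coprime precisely for $d=g$.
\end{proof}

We denote this coprime pair by~$\red xa$, and think of it as $x/a$ in lowest terms. Uniqueness gives
\begin{equation}\label{E:Cancel}
\red{xc}{ac}=\red xa\quad\text{for every $c$ in~$M$.}
\end{equation}

\subsection{The set of fractions}\label{SS:Stable}

Let $X^\sharp$ be the set of coprime pairs in $X\times M$. For $b$ in~$M$ and $(x,a)$ in~$X^\sharp$, put $b\cdot(x,a)=\red x{ba}$. By~\eqref{E:Cancel}, the formula
\begin{equation}\label{E:Action}
b\cdot\red xa=\red x{ba}
\end{equation}
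then holds for all pairs $(x,a)$, coprime or not. It follows that we have defined a left action of~$M$ on~$X^\sharp$. Here is the main step of the proof.

\begin{prop}\label{P:Main}
Let $X$ be a right gcd-set.

{\rm(i)} An element~$b$ of~$M$ divides an element~$(x,a)$ of~$X^\sharp$ if and only if $a$ and~$b$ have a common right multiple.

{\rm(ii)} The set $X^\sharp$ is a left gcd-set.
\end{prop}

\begin{proof}
(i) For $(y,c)$ in~$X^\sharp$, the equality $b\cdot(y,c)=(x,a)$ means that we have
\begin{equation}\label{E:Quot}
y=xd\quad\text{and}\quad bc=ad\quad\text{for some~$d$.}
\end{equation}
In particular, it provides a common right multiple of $a$ and~$b$. Conversely, $bc=ad$ implies $b\cdot\red{xd}c=\red{xd}{ad}=(x,a)$ by \eqref{E:Action} and~\eqref{E:Cancel}.

(ii) In~\eqref{E:Quot}, a common right divisor of $c$ and~$d$ is a common divisor of $y$ and~$c$, so it is trivial. Lemma~\ref{L:Lcm} gives $bc=ad=a\vee b$. Thus $b$ and $(x,a)$ determine $c$ and~$d$, hence $(y,c)$. This proves~(G1).

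For~(G2), fix $(x,a)$ in~$X^\sharp$ and $b$ in~$M$. By~(i), their common divisors form the set
\[
D=\{h\le b\mid h\text{ and }a\text{ have a common right multiple}\},
\]
which contains~$1$. Write $b=gb'$ with $g$ in~$D$ and $b'$ minimal for right divisibility. Then $g$ is $\le$-maximal in~$D$. Let $h$ be any element of~$D$. The elements $a,g,h$ have common right multiples two by two, so the $3$-Ore condition gives a common right multiple~$m$ of all three. The left gcd of $m$ and~$b$ lies in~$D$, and it is a right multiple of $g$ and~$h$. By maximality it equals~$g$, whence $h\le g$.
\end{proof}

In the mirror construction, $X$ is a left gcd-set, and $\red xa$ is the coprime pair $(x_0,a_0)$ with $(x,a)=(d\cdot x_0,da_0)$ for some~$d$. Then $X^\sharp$ is a right gcd-set for the action $(x,a)\,b=\red x{ab}$, and $b$ divides $(x,a)$ if and only if $a$ and~$b$ have a common left multiple.

\section{Iterating the construction}\label{S:Iter}

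We now apply Proposition~\ref{P:Main} repeatedly. This produces the irreducible multifractions (Subsection~\ref{SS:Tower}), together with an action of~$\EG$ on them (Subsection~\ref{SS:Group}).

\subsection{Irreducible multifractions}\label{SS:Tower}

Put
\[
X_1=M,\qquad X_{n+1}=X_n^\sharp.
\]
Then $X_n$ is a right gcd-set for $n$ odd, and a left gcd-set for $n$ even. We regard its elements as multifractions of depth~$n$.

\begin{lemm}\label{L:Irred}
The elements of~$X_n$ are the irreducible multifractions of depth~$n$.
\end{lemm}

\begin{proof}
By induction, it suffices to check that, for $x=a_1/\cdots/a_i$ in~$X_i$, the pair $(x,a_{i+1})$ is coprime if and only if $(\mathrm I_i)$ holds. For $i=1$ this is the definition. For $i$ even it follows from Proposition~\ref{P:Main}(i), and for $i\ge3$ odd from its mirror image.
\end{proof}

A pair $(x,1)$ is always coprime. We identify it with~$x$, so that $X_n\subseteq X_{n+1}$, and we put $\Omega=\bigcup_nX_n$. Thus $\Omega$ is the set of irreducible multifractions, considered up to final entries equal to~$1$. The value map~$\iota$ is well defined on~$\Omega$.

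\subsection{The action of the enveloping group}\label{SS:Group}

For $b$ in~$M$, let $b_{(n)}\colon X_n\to X_n$ be the map by which $b$ acts on~$X_n$.

\begin{lemm}\label{L:Group}
There is a right action~$\act$ of~$\EG$ on~$\Omega$ such that, on~$X_n$, the map~$b_{(n)}$ is the action of~$\iota(b)$ for $n$ odd, and that of~$\iota(b)\inv$ for $n$ even.
\end{lemm}

\begin{proof}
For $x$ in~$X_n$, the definition of the action on~$X_n^\sharp$ gives
\begin{equation}\label{E:Undo}
b_{(n+1)}(b_{(n)}(x))=\red{b_{(n)}(x)}b=(x,1)=x.
\end{equation}
Applying this at the levels $n$ and~$n+1$, we obtain
\[
b_{(n+2)}(x)=b_{(n+2)}\bigl(b_{(n+1)}(b_{(n)}(x))\bigr)=b_{(n)}(x).
\]
So the maps~$b_{(n)}$ with $n$ odd are the restrictions of a single map of~$\Omega$ to itself, and so are those with $n$ even. By~\eqref{E:Undo}, these two maps are mutually inverse. Hence the right actions of~$M$ on $X_1,X_3,\dots$ combine into a right action on~$\Omega$ by permutations, and such an action extends to~$\EG$.
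\end{proof}

\begin{proof}[Proof of Theorem~{\rm A(i)}]
Let $\omega$ be the element~$1$ of~$X_1$. We show that $\iota\colon\Omega\to\EG$ and $g\mapsto\omega\act g$ are mutually inverse.

First, $\omega\act\iota(x)=x$ holds for every $x$ in~$X_n$. This is clear for $n=1$. For $(x,a)$ in~$X_{n+1}$, put $\varepsilon=(-1)^n$. Then the induction hypothesis gives
\[
\omega\act\iota(x/a)=\omega\act\iota(x)\iota(a)^\varepsilon=x\act\iota(a)^\varepsilon=a_{(n+1)}(x,1)=(x,a).
\]

Next, we claim that $\iota(b_{(n)}(y))$ equals $\iota(y)\iota(b)$ for $n$ odd, and $\iota(y)\iota(b)\inv$ for $n$ even. Again this is clear for $n=1$. Assume it for some odd~$n$. Let $y=(x,a)$ lie in~$X_{n+1}$, and write $b\cdot y=(x_0,a_0)$, with $x=x_0d$ and $ba=a_0d$. Then we find
\[
\iota(b\cdot y)=\iota(x_0)\iota(a_0)\inv=\iota(x_0)\iota(d)\,\iota(a_0d)\inv=\iota(x)\iota(ba)\inv=\iota(y)\iota(b)\inv.
\]
For $n$ even, write $yb=(x_0,a_0)$, with $x=d\cdot x_0$ and $ab=da_0$. In the same way,
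\[
\iota(yb)=\iota(x_0)\iota(a_0)=\iota(x_0)\iota(d)\inv\,\iota(da_0)=\iota(x)\iota(ab)=\iota(y)\iota(b).
\]
This proves the claim. As $\iota(M)$ generates~$\EG$, we deduce $\iota(y\act g)=\iota(y)g$ for all $y$ and~$g$, and in particular $\iota(\omega\act g)=g$.

So $\iota\colon\Omega\to\EG$ is a bijection. By Lemma~\ref{L:Irred}, this is the required unique representation. Restricting to $X_1=M$ shows that $M$ embeds in~$\EG$.
\end{proof}

\begin{exam}
If any two elements of~$M$ have a common right multiple, then every element of~$M$ divides every element of~$X_2$. So $\Omega=X_2$, and we are back to Ore's theorem. If $M$ is free, then $a$ and~$b$ have a common right multiple only when one is a prefix of the other, and $\Omega$ is the set of freely reduced words.
\end{exam}

\section{Applications}\label{S:Appli}

We derive from Theorem~A(i) the decidability of the word problem (Subsection~\ref{SS:Word}) and, independently, the convergence of reduction (Subsection~\ref{SS:Conv}).

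\subsection{The word problem}\label{SS:Word}

An \emph{atom} is a nontrivial element that is not a product of two nontrivial elements. The atoms generate~$M$. Indeed, a minimal nontrivial left divisor of an element is an atom, and removing such divisors one after another must stop, by noetherianity.

When $a\vee b$ exists, the \emph{right complement} $a\under b$ is defined by $a\vee b=a\,(a\under b)$. The \emph{right basic} elements form the smallest set that contains the atoms and is closed under the partial operation~$\under$. \emph{Left basic} is the mirror notion, and \emph{basic} means right or left basic.

The next lemma is the usual subword reversing procedure. It holds in every gcd-monoid.

\begin{lemm}\label{L:Grid}
Let $B$ be a subset of~$M$ closed under~$\under$, and let $a,b$ be products of $p$ and~$q$ elements of~$B$, respectively. If $a\vee b$ exists, then $b\under a$ and $a\under b$ are also products of $p$ and~$q$ elements of~$B$, respectively. If $B$ is finite, one can decide from the given products whether $a\vee b$ exists, and compute the new products when it does.
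\end{lemm}

\begin{proof}
If $a\vee z$ exists, then $aM\cap zM=z(z\under a)M$, and therefore, for every~$c$,
\begin{equation}\label{E:Iter}
aM\cap zcM=z\bigl((z\under a)M\cap cM\bigr).
\end{equation}
With Lemma~\ref{L:Lcm}, this shows that $a\vee zc$ exists if and only if $a\vee z$ and $(z\under a)\vee c$ exist, and that we then have
\[
(zc)\under a=c\under(z\under a),\qquad a\under(zc)=(a\under z)\bigl((z\under a)\under c\bigr).
\]
Now use induction on $p+q$. The case $pq=0$ is trivial, and the case $p=q=1$ is read from the table of~$\under$ on~$B$. Otherwise we may assume $q\ge2$. Write $b=zc$, where $z$ is the first factor, and apply the induction hypothesis to $(a,z)$ and then to $(z\under a,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A(ii)}]
The atoms are basic, so they form a finite generating set~$S$. Apply Lemma~\ref{L:Grid} to the finite set of right basic elements. Given words in~$S$ for $a$ and~$b$, we can decide whether $a\vee b$ exists. We can also decide $a\le b$, because this means that $b\under a$ exists and equals~$1$, and a product equals~$1$ only if all its factors do. The left basic elements give the mirror tests.

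Two things follow. First, irreducibility is decidable: if $(\mathrm I_i)$ fails, it fails for a divisor that is an atom. Second, equality in~$M$ is decidable, so $\EG$ has a recursive presentation on~$S$, and we can enumerate the words that are equal in~$\EG$ to a given word~$w$. Run this enumeration until a word spelling an irreducible multifraction appears. By Theorem~A(i), this does happen, and $w$ represents~$1$ if and only if all entries of that multifraction are~$1$.
\end{proof}

\subsection{Convergence of reduction}\label{SS:Conv}

In the system of~\cite{Dit}, a \emph{reduction at level~$i$}, for $1\le i<n$, modifies $a_1/\cdots/a_n$ using an element $u\ne1$ that witnesses the failure of~$(\mathrm I_i)$. For $i=1$, it cancels $u$ on the right of $a_1$ and~$a_2$. For $i$ even, with $a_{i+1}=uc$, it makes the replacement
\[
a_{i-1}/a_i/uc\quad\longmapsto\quad a_{i-1}(a_i\under u)\,/\,(u\under a_i)\,/\,c,
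\]
which is defined by Lemma~\ref{L:Lcm}. For $i\ge3$ odd, it makes the mirror replacement. Thus a multifraction admits no reduction exactly when it is irreducible.

\begin{coro}
Reduction is convergent: all sequences of reductions from a given multifraction are finite, and the maximal ones have the same end.
\end{coro}

\begin{proof}
Finiteness is proved by induction on the depth~$n$. The entry~$a_n$ changes only under reductions at level~$n-1$, and each of these replaces it with a proper divisor, always on the same side. So only finitely many of them occur, and all later steps are reductions of the first $n-1$ entries.

Reductions preserve the depth. They also preserve the value, because of the equality $a_i(a_i\under u)=u(u\under a_i)$ and its mirror image. By Theorem~A(i), an irreducible multifraction is determined by its depth and its value.
\end{proof}

In particular, the enumeration in the proof of Theorem~A(ii) can be replaced by successive reductions in which $u$ is an atom.

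\section{The case of Artin-Tits monoids}\label{S:AT}

It remains to prove Theorem~B. Let $M$ be an Artin-Tits monoid. It has a finite generating set~$S$ and, for certain pairs of distinct generators $s,t$, one relation $sts\cdots=tst\cdots$ with $m_{s,t}\ge2$ letters on each side. Let $W$ be the associated Coxeter group. A subset of~$S$ is \emph{spherical} if it generates a finite subgroup of~$W$; in particular, a pair is spherical exactly when it carries a relation. The monoid is of \emph{type~FC} if every subset of~$S$ whose pairs are spherical is itself spherical.

The relations preserve length, so $M$ is noetherian with atom set~$S$. They also preserve the set of letters of a word, so each element~$a$ has a well defined set of letters~$\Supp(a)$. We use two classical facts \cite{BrS,Dlg}, see also~\cite{Mic}:
\begin{itemize}
\item[(AT1)] $M$ is a gcd-monoid.
\item[(AT2)] A subset~$I$ of~$S$ has a common right multiple if and only if it is spherical. In that case, there is an element~$\Delta_I$ whose left divisors, and also whose right divisors, are exactly the elements represented by the words in~$I$ that are reduced in~$W$.
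\end{itemize}
Reversing words is an anti-automorphism of~$M$, so it suffices to treat right multiples and right basic elements. The outline below follows \cite[Sec.~4.3 and~7]{Dit}, with a shorter argument for the statement about supports.

\begin{proof}[Proof of Theorem~{\rm B}]
Assume the $3$-Ore condition. Then every finite family whose members have common right multiples two by two has a common right multiple: replace two members by their lcm, which preserves the hypothesis, and use induction. By~(AT2), $M$ is of type~FC.

Conversely, assume that $M$ is of type~FC. Let $B$ be the set of divisors of the elements~$\Delta_I$ with $I$ spherical. It is finite, and it contains $1$ and~$S$.

We claim that, if $a,b$ in~$B$ have a common right multiple~$m$, then $\Supp(a)\cup\Supp(b)$ is spherical. Otherwise this union contains a pair $s,t$ that carries no relation. As each of the two supports is spherical, we may assume that $s$ occurs only in~$a$, and $t$ only in~$b$. No relation involves both $s$ and~$t$, and the two sides of a relation have the same letters. So applying a relation to a word does not change which of $s,t$ occurs first. But $s$ occurs first in an expression of~$m$ that begins with~$a$, and $t$ occurs first in one that begins with~$b$. This contradiction proves the claim.

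Now let $a,b,c$ in~$B$ have common right multiples two by two, and let $J$ be the union of their supports. By the claim and type~FC, $J$ is spherical. By~(AT2), $\Delta_J$ is a common right multiple of $a,b,c$. Taking $c=1$, we also see that $a\under b$ left divides a right divisor of~$\Delta_J$, and so lies in~$B$. Hence $B$ is closed under~$\under$, and there are finitely many right basic elements.

Finally, let $a,b,c$ be products of $p,q,r\ge1$ elements of~$B$, with common right multiples two by two. We find a common right multiple by induction on $p+q+r$. The case $p=q=r=1$ has just been treated, so assume for instance $r\ge2$, and write $c=zc'$, where $z$ is the first factor. By induction, $a,b,z$ have a common right multiple, hence so do $z\under a$ and~$z\under b$. By~\eqref{E:Iter}, each of these two elements has a common right multiple with~$c'$. By Lemma~\ref{L:Grid}, they are products of $p$ and~$q$ elements of~$B$. By induction again, $z\under a$, $z\under b$, and~$c'$ have a common right multiple~$m$, and $zm$ is a common right multiple of $a,b,c$.
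\end{proof}

\end{document}
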